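\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\unskip}
\newenvironment{defi}
{\refstepcounter{thm}\begin{description}\item[Definition \thethm:]}{\end{description}}
\newenvironment{nota}
{\refstepcounter{thm}\begin{description}\item[Notation \thethm:]}{\end{description}}
\newenvironment{remark}
{\refstepcounter{thm}\begin{description}\item[Remark \thethm:]}{\end{description}}
\newcommand{\proof}[1][]{\noindent{\it Proof#1: }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\vspace{3mm}}

\newcommand{\CC}{{\mathbf C}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\bif}{{\mathcal B}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\title{\bf Braid Monodromy of Brieskorn--Pham Singularities\\ via Real Critical Values}
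\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In a monodromy computation the local contributions are usually known in advance, and the labour lies in carrying them to a common base point. Real pictures have often made this step easy. A'Campo \cite{AC} and Gusein-Zade \cite{GZ} read Dynkin diagrams off real Morsifications, and the braid monodromy of a real line arrangement is read off its wiring diagram, see \cite{CS}. We use real pictures for the braid monodromy of a singularity.

Let $f$ be a function germ with an isolated critical point of Milnor number $\mu$. Outside the bifurcation set, each member of a versal unfolding has $\mu$ distinct critical values. Along loops these values trace braids, which form a subgroup of the braid group $\br_\mu$, defined up to conjugation. This is the {\it braid monodromy group} of $f$, introduced by L\"onne \cite{L1}. It determines the fundamental group of the discriminant complement, for which Brieskorn \cite{Br} had asked.

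The principal result of \cite{L1} is the computation of this group for
$$
f=x_1^{l_1+1}+\cdots+x_n^{l_n+1},\qquad l_\nu\geq1,\qquad \mu=l_1\cdots l_n .
$$
Label the strands by the lexicographically ordered set
$$
I=I(l_1,\dots,l_n)=\{i_1\dots i_n\mid 1\leq i_\nu\leq l_\nu\}.
$$
A pair $i<j$ is {\it correlated} if $j_\nu\in\{i_\nu,i_\nu+1\}$ for all $\nu$. A triple is correlated if its three pairs are. Let $\s_{i,j}$ be the usual band generators.

\begin{main}[L\"onne]
The braid monodromy group of $f$ is represented by the subgroup $H(I)\subset\br_\mu$ generated by
$$
\begin{array}{cl}
\s_{i,j}^3 & \text{for $i<j$ correlated},\\[1mm]
\s_{i,j}^2 & \text{for $i<j$ not correlated},\\[1mm]
\s_{i,j}^2\s_{i,k}^2\s_{i,j}^{-2} & \text{for $i<j<k$ correlated}.
\end{array}
$$
\end{main}

This is the theorem which closes section 7.3 of \cite{L1}, restated there as theorem 9.1.\footnote{The restatement writes the third family as $\s_{j,k}\s_{i,j}^2\s_{j,k}^{-1}$. By (\ref{theta}) below this is the same braid with products read in the opposite order. The chapter of \cite{L1} on elliptic fibrations is independent of the theorem and is not treated here.} Parts of that work appeared in \cite{L2,L3}. The case $n=1$ is due to Looijenga \cite{Lo} and Catanese and Wajnryb \cite{CW}, see also \cite{MP}, and is an input to \cite{L1}.

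L\"onne perturbs $f$ by linear terms, following Hefez and Lazzeri \cite{HL}. The critical values then lie on nested regular polygons. Arcs between them become tangled under transport, and chapter 6 of \cite{L1} untangles them by a detailed study of plane geometry. Chapter 7 and the appendix pass to more variables and reduce infinite families of generators to the list above.

We give a short proof for all $n$ and all exponents, the case $n=1$ included. We choose families in which the critical values are real and any two of them cross at most once. Then transport changes nothing, up to braids which are already in the monodromy group (lemma \ref{transport}). Two families suffice. The first gives the group of $y^3+f$ in terms of that of $f$. The second, built from an integral of a Chebyshev polynomial, reduces $y^{l+1}+f$ to $y^3+f$. They yield the list of the theorem directly, up to one identity in $\br_3$ and one in $\br_4$.

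Several ideas are borrowed. The use of a special curve in place of a generic line, with a whole local group at each degeneration, is L\"onne's versal braid monodromy \cite[ch.~5]{L1}. Lemma \ref{zariski} is a version of it. The two braid identities are also his. Adding variables on separate scales goes back to Gabrielov \cite{Ga} and to \cite{HL}. Chebyshev polynomials serve as Morsifications in \cite{GZ}. The sorting in section \ref{sort} imitates the classical proof that all Coxeter elements of a tree are conjugate. No result of \cite{L1,L2,L3,CW} is assumed. We quote only standard facts on braids and versal unfoldings, the covering property of the critical value map for polynomials in one variable, and van Kampen's theorem.

The first three sections provide the tools. Sections \ref{cube} and \ref{power} treat the two families, and section \ref{induction} proves the main theorem. The last section deduces the presentation of the fundamental group. The two identities are checked in the appendix.

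\section{braids with reduced diagrams}

A braid is a motion of distinct points in $\CC$ between two configurations on the real axis. Products are read from left to right, and $\s_p$ exchanges the points in positions $p,p+1$ counterclockwise. A diagram records real parts, and the strand of larger imaginary part is {\it in front}. The {\it transport} of a braid $\alpha$ from the end of a braid $\beta$ to its beginning is $\beta\alpha\beta^{-1}$.

\begin{nota}
For a set $J$ of $k$ positions define $\iota_J:\br_k\to\br_\mu$ as follows: raise the points of $J$ far into the upper half plane, braid them there, and lower them again. These maps are compatible with passing to subsets of $J$. The band generators are
$$
\s_{p,q}=\iota_{\{p,q\}}(\s_1)=\s_{q-1}\cdots\s_{p+1}\s_p\s_{p+1}^{-1}\cdots\s_{q-1}^{-1},\qquad p<q .
$$
Their squares generate the pure braid group. For $p<q<r$ put
\begin{equation}\label{theta}
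\theta_{p,q,r}=\s_{p,q}^2\s_{p,r}^2\s_{p,q}^{-2}
=\s_{p,q}\s_{q,r}^2\s_{p,q}^{-1}
=\s_{q,r}^{-1}\s_{p,q}^2\s_{q,r}
=\s_{q,r}^{-2}\s_{p,r}^2\s_{q,r}^2 .
\end{equation}
The equalities follow from the braid relation in $\br_3$, where $\s_{1,3}=\s_2\s_1\s_2^{-1}=\s_1^{-1}\s_2\s_1$. The braid $\theta_{p,q,r}$ is the full twist on the arc from $p$ to $r$ which passes behind $q$ and in front of all other points.
\end{nota}

Consider a set of strands of a braid $\beta$, with initial positions $J$ and final positions $J'$. Let $\beta_J$ be the braid formed by these strands alone. If they are in front at all their crossings with other strands, they can be kept raised during the whole motion. In that case
\begin{equation}\label{front}
\beta\,\iota_{J'}(\alpha)\,\beta^{-1}=\iota_J(\beta_J\alpha\beta_J^{-1})\qquad\text{for all }\alpha .
\end{equation}

\begin{defi}
A diagram of $\beta$ is {\it reduced} if any two strands cross at most once, with either sign. We then write $N(\beta)$ for the group generated by the $\s_{p,q}^2$ such that the strands starting at $p$ and $q$ cross.
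\end{defi}

\begin{lemma}\label{transport}
Let $\beta$ have a reduced diagram. For every set $J$ of strands there is $\gamma\in N(\beta)$ such that
$$
\beta\,\iota_{J'}(\alpha)\,\beta^{-1}=\gamma\,\iota_J(\beta_J\alpha\beta_J^{-1})\,\gamma^{-1}\qquad\text{for all }\alpha .
$$
\end{lemma}

Note that $\beta_J\alpha\beta_J^{-1}=\alpha$ if $J$ has two elements, or if no two strands of $J$ cross.\\

\proof
We use induction on the number of crossings. Write $\beta=\beta_1\s_k^{\pm1}\beta_2$, where the displayed crossing involves the strands starting at $p$ and $q$. Switching this crossing multiplies $\beta$ on the left by $\beta_1\s_k^{\mp2}\beta_1^{-1}$. By the induction hypothesis for $\beta_1$, this factor is conjugate to $\s_{p,q}^{\mp2}$ under $N(\beta_1)$, so it lies in $N(\beta)$. The switch does not change $N(\beta)$.

Now switch, one after another, all crossings at which a strand of $J$ is behind a strand not in $J$. We get $\beta=\gamma\beta^*$ with $\gamma\in N(\beta)$ and $\beta^*_J=\beta_J$, and (\ref{front}) applies to $\beta^*$.
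\qed

\section{braid monodromy of singular functions}

\subsection{local groups}

Let $F_u(x)$ be an unfolding of $f$ such that the derivatives $\partial F/\partial u_k$ at $u=0$ span the Jacobian algebra of $f$. Then $F$ is versal, and up to a change of coordinates depending on $u$ it is pulled back from a miniversal unfolding by a submersion \cite[\S8]{AGV}. Let $U$ be a small ball in its base. We call $F_u$ a {\it Morse function} if it has $\mu$ distinct critical values on a fixed Milnor ball. The remaining parameters form the bifurcation hypersurface $\bif\subset U$. We take $U$ so small that all smaller concentric balls give the same group $\pi_1(U\setminus\bif)$.

\begin{defi}
A Morse function is {\it aligned} if its critical values are real. The {\it braid monodromy group} based at an aligned $F_u$ is the image of the homomorphism $\pi_1(U\setminus\bif,u)\to\br_\mu$ given by the critical values.
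\end{defi}

The group based at an aligned member of a deformation of $f$ does not depend on the versal unfolding chosen to contain the deformation, since any two such unfoldings are contained in a third. It is unchanged by changes of coordinates and by adding constants or squares of new variables.

The {\it local group} at a point $u\in U$ consists of the braids of loops in $W\setminus\bif$, where $W$ is a small ball around $u$. By Nakayama's lemma the derivatives $\partial F/\partial u_k$ at $u$ span the direct sum of the Jacobian algebras of all critical points of $F_u$. Hence $W$ maps submersively to the product of their miniversal bases. We need two consequences, for an aligned base point in $W$.

\begin{enumerate}
\item[(L1)] If all critical points of $F_u$ are non-degenerate, their values vary independently. The local group is the product of the pure braid groups of the clusters of values which coincide at $u$. It is generated by the $\s_{p,q}^2$ with $p,q$ in the same cluster.
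\item[(L2)] If distinct critical points of $F_u$ have distinct values, the local group is the product of the braid monodromy groups of these points, each acting on its own cluster.
\end{enumerate}

For example, $y^3-3ty$ has the critical values $\pm2t^{3/2}$, so a point of type $A_2$ contributes $\langle\s_1^3\rangle$ in (L2).

\subsection{split polynomials}

From now on $f=\sum x_\nu^{l_\nu+1}$. Call a polynomial $h$ {\it split} if $h-f$ is a linear combination of the powers $x_\nu^k$, $0\leq k<l_\nu$. Split polynomials belong to the standard monomial unfolding of $f$. With $d=\prod(l_\nu+1)$ put
$$
h_\e(x)=\e^d\,h\big(\e^{-d/(l_1+1)}x_1,\dots,\e^{-d/(l_n+1)}x_n\big).
$$
This is polynomial in $\e\in\CC$, with $h_0=f$. Its critical values are those of $h$ multiplied by $\e^d$.

Thus any compact family of split polynomials can be moved into $U$, at the cost of multiplying all critical values by one positive constant. We do this without further mention. In particular every aligned split polynomial $h$ determines a subgroup $M(h)\subset\br_\mu$ which represents the braid monodromy group of $f$. If a path of split Morse polynomials from $h$ to an aligned $h'$ traces the braid $\beta$, then $M(h)=\beta M(h')\beta^{-1}$.

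\section{results of Zariski type}

Let $S=\{|s|\leq1\}$ and $D=\{|t|\leq2\}$. Suppose disjoint closed discs $D_\kappa$ are given in the interior of $D$. A system of paths outside the open discs, leading from a base point to the circles $\partial D_\kappa$, is {\it distinguished} if after a small deformation the paths are simple and meet only at the base point.

\begin{lemma}\label{zariski}
Let $\phi$ be a holomorphic map from a neighbourhood of $S\times D$ to $U$ such that $\phi(0,0)=0$ and $\phi(S\times\partial D)\cap\bif=\emptyset$. Suppose that every $t\in D$ with $\phi(1,t)\in\bif$ is interior to some $D_\kappa$, and that $\phi(\{1\}\times D_\kappa)$ lies in an open ball $W_\kappa\subset U$. Then $\pi_1(U\setminus\bif)$ is generated by the images of the groups $\pi_1(W_\kappa\setminus\bif)$, transported along the image under $\phi(1,\cdot)$ of any distinguished system of paths.
\end{lemma}

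\proof
Let $A=S'\times V$, where $S'$ is an open disc slightly larger than $S$ and $V\subset U$ is a small ball around $0$. We choose them such that $\Phi(s,u,t)=\phi(s,t)+u$ maps $A\times D$ to $U$ and $A\times\partial D$ to $U\setminus\bif$. Let $Y$ be the complement of the hypersurface $\Phi^{-1}(\bif)$ in $A\times D$. Since $\Phi(0,u,0)=u$, the map $\pi_1(Y)\to\pi_1(U\setminus\bif)$ is onto.

The projection $\Phi^{-1}(\bif)\to A$ is proper with finite fibres, hence a covering outside a proper analytic subset $A_0$. Over $A\setminus A_0$ the space $Y$ is a bundle of punctured discs, with a section given by a point of $\partial D$. The fundamental group of this bundle is generated by the fibre and the section, and it maps onto $\pi_1(Y)$. Loops in the section are trivial in $Y$, because the section extends over the contractible space $A$. So the fibre over any point of $A\setminus A_0$ generates $\pi_1(Y)$.

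Take this point close to $(1,0)$. Then all punctures lie in the $D_\kappa$, and each $D_\kappa$ maps to $W_\kappa$. Outside the open discs the map is homotopic to $\phi(1,\cdot)$ by a short homotopy in $U\setminus\bif$. The fundamental group of the fibre is generated by those of the punctured $D_\kappa$, joined to the base point by the given paths. The claim follows.
\qed

The next lemma evaluates the contribution of a real segment.

\begin{lemma}\label{segment}
Consider a holomorphic family of functions in $U$, defined near a real segment, with only non-degenerate critical points. Suppose that the critical values are real on the segment and distinct at both ends. Suppose also that the difference of any two has at most one zero on the segment, and that this zero is simple. Let $\beta$ be the braid traced along the segment, with small semicircular detours around the zeros.

Then $\beta$ has a reduced diagram in which two strands cross if and only if their values meet on the segment. The local groups at the points of the segment, transported to its initial point, generate $N(\beta)$.
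\end{lemma}

\proof
Values which meet at a point have distinct real derivatives there. Along the detour they perform a half turn, in which any two of them cross once. This proves the first claim.

Let $\beta_1$ be the part of $\beta$ before some detour. By induction the earlier local groups generate $N(\beta_1)$. By (L1) the next local group is generated by the squared band generators of the pairs which meet at this point. By lemma \ref{transport} their transports are conjugate under $N(\beta_1)$ to the $\s_{p,q}^2$ of the same pairs of strands. This completes the induction step.
\qed

\section{addition of a cube}\label{cube}

In this section and the next we fix an aligned split polynomial $h$ for $f$, with critical values $a_1<\dots<a_m$. Let $g(y)$ be a Morse polynomial in a new variable, with critical values $b_j$. For small $\e>0$ the critical values $b_j+\e^da_i$ of $g+h_\e$ fall into {\it blocks} of $m$ points, one for each $b_j$. When $g$ moves, the blocks move by translation.

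\begin{nota}
Put $K=M(y^3-3y+h_\e)\subset\br_{2m}$ for small $\e>0$. We label the strands of the two blocks by $1<\dots<m<\bar1<\dots<\bar m$.
\end{nota}

\begin{prop}\label{K}
The group $K$ is generated by a copy of $M(h)$ on each block and by
$$
\s_{i,\bar\imath}^3\quad(1\leq i\leq m),\qquad\qquad
\s_{k,\bar\imath}^2,\quad\theta_{i,\bar\imath,\bar k},\quad\theta_{i,k,\bar k}\quad(1\leq i<k\leq m).
$$
\end{prop}

\proof
Consider
$$
\phi(s,t)=y^3-3ty+h_{\e(s-t)}(x).
$$
We have $\phi(0,0)=y^3+f$. For $|s|\leq1$, $|t|=2$ both $y^3-3ty$ and $h_{\e(s-t)}$ are Morse, and so is their sum if $\e>0$ is small. Hence lemma \ref{zariski} applies. For $s=1$ the critical values are
$$
\e^d(1-t)^da_i\pm2t^{3/2}=(1-t)^d\big(\e^da_i\pm2z^{3/2}\big),\qquad z=t(1-t)^{-2d/3}.
$$
Here $z$ is a holomorphic coordinate near $t=0$. On $0<t<1$ it grows from $0$ to $\infty$ with positive derivative. On this interval the minus sign gives the strand $i$ and the plus sign the strand $\bar\imath$.

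The function can fail to be Morse only at $t=0$, at $t=1$, and where
$$
16t^3=\e^{2d}(1-t)^{2d}(a_k-a_i)^2,\qquad i<k .
$$
For small $\e$ the solutions in $D$ are close to $0$ and lie on the three rays $z^3>0$. Choose $t_1<1$ close to $1$ as base point; the group based there is $K$. Choose $t_0>0$ much closer to $0$ than all these solutions. Our paths follow the real segment from $t_1$ to $t_0$. To reach the other two rays they continue from $t_0$ along a $z$-circle, through the angles $\pm2\pi/3$, and then run outwards. With the detours kept on one side, this is a distinguished system. We list its contributions.

\begin{enumerate}
\item By (L2), the point $t=1$ gives a copy of $M(h)$ on each block.
\item On the segment from $t_1$ to $t_0$ the strands which meet are $k$ and $\bar\imath$ for $i<k$. Let $\beta$ be the braid of this segment. By lemma \ref{segment} it contributes $N(\beta)=\langle\s_{k,\bar\imath}^2\mid i<k\rangle$.
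\end{enumerate}
The other contributions are first computed at $t_0$, where the order of the strands is $1<\bar1<2<\bar2<\cdots$.
\begin{enumerate}
\setcounter{enumi}{2}
\item At $t=0$ there are $m$ points of type $A_2$ with distinct values. By (L2) they give the $\s_{i,\bar\imath}^3$.
\item Near $t=0$ the common factor $(1-t)^d$ is close to $1$ and can be deformed away. Turning $z$ through $\pm2\pi/3$ then traces the braid $c^{\pm1}$, where $c=\prod_i\s_{i,\bar\imath}$. On each ray the set $\{\e^da_i\pm2z^{3/2}\}$ performs the same motion as on the positive one. By (L1) and lemma \ref{segment}, the two non-real rays therefore contribute the braids $c^{\pm1}\s_{\bar\imath,k}^2c^{\mp1}$, $i<k$. All factors of $c$ except $\s_{i,\bar\imath}$ and $\s_{k,\bar k}$ commute with $\s_{\bar\imath,k}$, so (\ref{theta}) gives
\begin{equation}\label{c}
\begin{aligned}
c\,\s_{\bar\imath,k}^2\,c^{-1}&=\s_{i,\bar\imath}\,\s_{\bar\imath,\bar k}^2\,\s_{i,\bar\imath}^{-1}=\theta_{i,\bar\imath,\bar k},\\
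c^{-1}\s_{\bar\imath,k}^2\,c&=\s_{k,\bar k}^{-1}\,\s_{i,k}^2\,\s_{k,\bar k}=\theta_{i,k,\bar k}.
\end{aligned}
\end{equation}
\end{enumerate}

It remains to transport the last two contributions along $\beta$. Within each of the sets $\{i,\bar\imath\}$, $\{i,\bar\imath,\bar k\}$, $\{i,k,\bar k\}$, $i<k$, no two strands cross. By lemma \ref{transport} each generator becomes an $N(\beta)$-conjugate of the braid of the same name at $t_1$. Since $N(\beta)$ is among the contributions, the conjugating elements can be dropped.
\qed

Let $\chi\in\br_{2m}$ be the counterclockwise exchange of the two blocks by translation, and put
$$
P=N(\chi)=N(\chi^{-1})=\langle\s_{i,\bar k}^2\mid1\leq i,k\leq m\rangle .
$$

\begin{lemma}\label{chi}
The braid $\chi$ normalizes $K$ and $P$.
\end{lemma}

\proof
Let $t$ run on the unit circle from $1$ to $\omega=\exp(2\pi\sqrt{-1}/3)$. The functions $y^3-3ty+h_\e$ trace $\chi$. The last one arises from the first by the substitution $y\mapsto\omega y$, so both have the group $K$. Hence $K=\chi K\chi^{-1}$. For $P$ apply lemma \ref{transport} to $\chi^{\pm1}$ and to pairs of strands from different blocks.
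\qed

\section{addition of a higher power}\label{power}

Let $l\geq2$. Consider $l$ blocks of $m$ points, numbered $1,\dots,l$. Call the blocks $j,k$ {\it neighbours} if $|j-k|=1$, wherever they are placed.

\begin{defi}
Let $\pi$ be an arrangement of the blocks along the real axis. Write $\iota_{jk}$ for the map $\iota_J$, where $J$ is the union of the blocks $j$ and $k$. Let $E(\pi)\subset\br_{lm}$ be generated by the groups $\iota_{jk}(K)$ for neighbours and $\iota_{jk}(P)$ for all other pairs of blocks.
\end{defi}

\subsection{the Chebyshev family}

Let $T$ be the Chebyshev polynomial defined by $T(\cos\vartheta)=\cos l\vartheta$. It satisfies $(y^2-1)T''+yT'=l^2T$. Therefore
$$
G=\frac{(y^2-1)T'-yT}{l^2-1}
$$
has derivative $T$. As $G$ is even or odd, it has no term of degree $l$. It becomes monic after a rescaling of $y$, which we suppress.

For $-1\leq t\leq1$ the critical points $y_1(t)\leq\dots\leq y_l(t)$ of $G(y)-ty$ are real, being the roots of $T=t$. They are distinct for $|t|<1$. At $t=\pm1$ the roots are at most double, and each pair $y_j,y_{j+1}$ merges at exactly one of the two ends. Let $v_j(t)$ be the critical value at $y_j(t)$.

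\begin{lemma}\label{cheb}
\begin{enumerate}
\item At $t=\pm1$ distinct critical points have distinct values.
\item For $j<k$ the difference $v_k-v_j$ has no zero in $-1<t<1$ if $k=j+1$. Otherwise it has exactly one, which is simple.
\item For $t\in\CC\setminus[-1,1]$ the polynomial $G(y)-ty$ is Morse.
\end{enumerate}
\end{lemma}

\proof
The polynomial $(y^2-1)T'$ vanishes at all roots of $T=\pm1$. Hence
$$
v_j(\pm1)=\mp\frac{l^2}{l^2-1}\,y_j(\pm1),
$$
which proves the first claim. It also shows that $v_k-v_j$ is $\geq0$ at $t=-1$ and $\leq0$ at $t=1$, with equality at one end exactly if $k=j+1$. In between, $(v_k-v_j)'=y_j-y_k<0$. This proves the second claim.

The product $\prod_{j<k}(v_k-v_j)^2$ is a polynomial in $t$. Its degree is at most $l^2-1$, since the critical values are $O(|t|^{(l+1)/l})$. Where $y_j$ and $y_{j+1}$ merge, their difference vanishes to order $1/2$, so $v_{j+1}-v_j$ vanishes to order $3/2$. Counted with multiplicity, we have thus found
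$$
3(l-1)+2\binom{l-1}{2}=l^2-1
$$
zeros in $[-1,1]$, and there are no others.
\qed

\begin{prop}\label{E}
Let $t_*>-1$ be close to $-1$ and let $\pi$ be the order of the values $v_j(t_*)$. Then $M(G-t_*y+h_\e)=E(\pi)$ for small $\e>0$.
\end{prop}

\proof
Consider
$$
\phi(s,t)=s^{l+1}G(y/s)-ty+h_{\e(s+t)}(x),
$$
which is polynomial in $s,t$ and equals $y^{l+1}+f$ at $(0,0)$. For $s\neq0$ the part in $y$ is a rescaling of $G-ts^{-l}y$, and for $s=0$ it is a binomial. By lemma \ref{cheb} it is Morse for $|s|\leq1$, $|t|=2$. So is $h_{\e(s+t)}$, and so is the sum for small $\e>0$. Hence lemma \ref{zariski} applies. For $s=1$ the critical values are
$$
v_j(t)+\e^d(1+t)^da_i .
$$

First choose small balls $W_\pm$ around the functions $G\mp y+f$. Next choose discs $D_\pm$ around $\pm1$, with $t_*\in\partial D_-$. We take them so small that they contain none of the zeros in part 2 of lemma \ref{cheb}, and that $G-ty+f\in W_\pm$ for $t\in D_\pm$. Finally take $\e$ small enough for $\phi(\{1\}\times D_\pm)\subset W_\pm$ and for what follows.

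Outside $D_\pm$ all critical points are non-degenerate, and the values within a block are distinct. The difference of two values from blocks $j\neq k$ is a small perturbation of $v_k-v_j$. By lemma \ref{cheb} it has no zero in $D\setminus(D_+\cup D_-)$ if the blocks are neighbours. Otherwise it has a single simple zero, which is real by symmetry under complex conjugation. So the real segment from $D_-$ to $D_+$, with detours, provides a distinguished system of paths based at $t_*$. Let $\beta$ be its braid. By lemma \ref{segment} the segment contributes $N(\beta)$, which is the group generated by the $\iota_{jk}(P)$ with $|j-k|>1$.

The groups of $W_\pm$ are given by (L2), in view of part 1 of lemma \ref{cheb}. A simple root of $T=\pm1$ contributes $M(h)$ on its block. Near a double root $y_j=y_{j+1}$, a change of the coordinate $y$ depending on $t$ takes $G-ty$ to $y^3-3\tau(t)y$ plus a constant. At the end of our segment the two critical values are real and distinct, so $\tau^3>0$ there. After multiplying $y$ by a cube root of unity we have $\tau>0$. Hence this root contributes $\iota_{j,j+1}(K)$. Every pair of neighbours occurs in this way at one of the two ends.

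No two strands of a single block, or of two neighbouring blocks, cross in $\beta$. By lemma \ref{transport}, each factor of the group of $W_+$ is therefore transported to an $N(\beta)$-conjugate of the group of the same name at $t_*$. As before the conjugating elements can be dropped. The copies of $M(h)$ are contained in the groups $\iota_{j,j+1}(K)$ by proposition \ref{K}. Altogether we obtain $E(\pi)$.
\qed

\subsection{sorting the blocks}\label{sort}

We use the following classical form of Riemann's existence theorem, see \cite{Lo}. The map which sends a Morse polynomial $y^{l+1}+c_{l-1}y^{l-1}+\dots+c_0$ to its set of critical values is an unramified covering of the space of $l$-element subsets of $\CC$. Hence every motion of the critical values lifts to a path of such polynomials.

\begin{prop}\label{sorted}
There is an aligned split polynomial $g(y)$ of degree $l+1$ such that, for small $\e>0$, the group $M(g+h_\e)$ is the group $E(1,\dots,l)$ of the natural arrangement.
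\end{prop}

\proof
Consider two kinds of moves of the blocks by translation:
\begin{enumerate}
\item[(a)] exchange two consecutive blocks which are not neighbours,
\item[(b)] carry the leftmost block to the right end, in front of all the others.
\end{enumerate}
We claim that $\beta E(\pi')\beta^{-1}=E(\pi)$ if the braid $\beta$ of such a move leads from $\pi$ to $\pi'$. Let $J$ be the union of two blocks. Then $\beta_J$ is $1$ or $\chi^{\pm1}$, so it normalizes $K$ and $P$ by lemma \ref{chi}.

In case (a) we have $N(\beta)\subset E(\pi)$. So lemma \ref{transport} gives one inclusion, and the other follows by using $\beta^{-1}$. In case (b), formula (\ref{front}) applies if $J$ contains the moving block. If it does not, then $\beta\iota_{J'}(\alpha)\beta^{-1}=\iota_J(\alpha)$, because the moving block can pass in front of any braid on the remaining strands. This proves the claim.

Move (b) rotates the arrangement, so only the cyclic order matters. Suppose the blocks $1,\dots,k$ with $k<l$ follow each other cyclically in this order. If the next block is not $k+1$, it is a neighbour of none of them, and it can be moved back past all of them. We repeat this until the next block is $k+1$. By induction on $k$, every arrangement can be taken to the natural one.

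Apply this to the arrangement of proposition \ref{E}. Lift the corresponding motion of the $l$ critical values of $G-t_*y$ to a path of Morse polynomials, and let $g$ be its end point. After adding $h_\e$ with $\e$ small, this path traces the given moves of the blocks.
\qed

\section{braid monodromy induction}\label{induction}

Let $I=I(l_1,\dots,l_n)$ be the index set of $f$. If the new variable $y$ is put first, the index set of $y^{l+1}+f$ is $I_l=\{1,\dots,l\}\times I$. Its lexicographic order is that of $l$ blocks in the natural arrangement.

\begin{lemma}\label{two}
If $M(h)=H(I)$, then $K=H(I_2)$.
\end{lemma}

\proof
Both groups contain $H(I)$ on each block. The pair $i,\bar k$ is correlated if and only if $i=k$ or $i<k$ is correlated. So the correlated triples which meet both blocks are
$$
\begin{array}{ll}
(i,\bar\imath,\bar k),\ (i,k,\bar k) & \text{for $i<k$ correlated},\\[1mm]
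(i,\bar\jmath,\bar k),\ (i,j,\bar k) & \text{for $i<j<k$ correlated}.
\end{array}
$$
The generators of $H(I_2)$ therefore differ from those in proposition \ref{K} in just three ways.

\begin{enumerate}
\item For $i<k$ not correlated, $H(I_2)$ has the generator $\s_{i,\bar k}^2$ in place of $\theta_{i,k,\bar k}$ and $\theta_{i,\bar\imath,\bar k}$. By (\ref{theta}) the latter are the conjugates of $\s_{i,\bar k}^2$ by $\s_{i,k}^2$ and $\s_{\bar\imath,\bar k}^{-2}$, and these conjugating elements lie in both groups.
\item For $i<k$ correlated, $H(I_2)$ has the additional generator $\s_{i,\bar k}^3$. It lies in $K$ by identity (\ref{three}) of the appendix on the strands $i,k,\bar k$.
\item For $i<j<k$ correlated, $H(I_2)$ has the additional generators $\theta_{i,j,\bar k}$ and $\theta_{i,\bar\jmath,\bar k}$. Identity (\ref{four}) on the strands $i,j,k,\bar k$ shows that the first is conjugate to $\theta_{i,k,\bar k}\in K$ by means of $\theta_{j,k,\bar k}\theta_{i,j,k}\in K$. On the strands $i,\bar\imath,\bar\jmath,\bar k$ it shows that the second is conjugate to $\theta_{i,\bar\imath,\bar k}\in K$ by means of $\theta_{\bar\imath,\bar\jmath,\bar k}\theta_{i,\bar\imath,\bar\jmath}\in K$.
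\end{enumerate}
Hence each group contains the generators of the other.
\qed

\proof[ of the main theorem]
We show that every Brieskorn--Pham polynomial $f$ has an aligned split polynomial $h$ with $M(h)=H(I)$. Adding or removing a square changes neither side. For $f=x^2$ both groups are trivial. So it suffices to pass from $f$ to $y^{l+1}+f$ with $l\geq2$.

By proposition \ref{sorted} and lemma \ref{two}, the group $M(g+h_\e)$ is generated by the groups $\iota_{j,j+1}(H(I_2))$ and by all $\s_{p,q}^2$ with $p,q$ in distinct blocks which are not neighbours. Such $p,q$ are never correlated in $I_l$. Every other pair, and every correlated triple, lies in two neighbouring blocks, and there correlation is the same as in $I_2$. Thus $M(g+h_\e)=H(I_l)$.
\qed

\begin{remark}
The theorem concerns a conjugacy class, but the proof also gives the representative used in \cite{L1}, which is defined by the paths of Hefez and Lazzeri. The polynomial $g$ can be chosen independently of $h$. By the case $m=1$, the transpositions of the covering $g$ along vertical paths form a chain: consecutive ones share one letter and all others are disjoint. The same holds for $y^{l+1}-(l+1)y$ along the paths of \cite{HL}. Lift a motion of the critical values which takes the first system of paths to the second. The lift ends at a polynomial with the same branching data as $y^{l+1}-(l+1)y$, hence equal to it up to a linear change of $y$. Doing this in each variable, on separate scales, takes our base function and its vertical paths to those of \cite{HL}. Numbering the paths in the opposite direction replaces $i_\nu$ by $l_\nu+1-i_\nu$ and leaves the list of twists unchanged.
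\end{remark}

\section{fundamental groups}

We conclude with theorem 9.2 of \cite{L1}. As there, it follows by the theorem of Zariski and van Kampen \cite{vK}, which we use in the following form. The local fundamental group of the discriminant complement is the quotient of the free group $\pi_1(\CC\setminus\{\text{critical values}\})$ by the relations $\beta(w)=w$, where $w$ is arbitrary and $\beta$ runs through generators of the braid monodromy group.

\begin{thm}[L\"onne]
The fundamental group of the discriminant complement in a versal unfolding of $x_1^{l_1+1}+\cdots+x_n^{l_n+1}$ is presented by generators $t_i$, $i\in I$, and relations
$$
\begin{array}{rcll}
t_it_jt_i&=&t_jt_it_j & \text{for $i<j$ correlated},\\
t_it_j&=&t_jt_i & \text{for $i<j$ not correlated},\\
t_it_jt_kt_i&=&t_jt_kt_it_j & \text{for $i<j<k$ correlated}.
\end{array}
$$
\end{thm}

\proof
Let $t_i$ be the counterclockwise meridians along vertical paths from a base point far above the real axis. In a suitable basis of the free group, a half twist acts by $(a,b)\mapsto(aba^{-1},a)$ on the meridians $a,b$ at the ends of its arc and fixes the other basis elements. So its square imposes $ab=ba$ and its cube imposes $aba=bab$.

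For $\s_{i,j}$ the two meridians are $t_i,t_j$, which gives the first two relations. For the arc of $\theta_{i,j,k}$ they are $t_i$ and $t_jt_kt_j^{-1}$, which gives $t_it_jt_kt_j^{-1}=t_jt_kt_j^{-1}t_i$. After multiplication by $t_jt_i$ on the right, and in view of $t_it_jt_i=t_jt_it_j$, this is equivalent to the third relation.
\qed

\appendix
\section{braid computations}

Both identities below occur in the appendix of \cite{L1}.

\begin{lemma}
In $\br_3$ and $\br_4$ respectively,
\begin{align}
\s_{1,3}&=(\s_{2,3}^3\theta_{1,2,3})\,\s_{1,2}\,(\s_{2,3}^3\theta_{1,2,3})^{-1},\label{three}\\
\theta_{1,3,4}&=(\theta_{2,3,4}\theta_{1,2,3})\,\theta_{1,2,4}\,(\theta_{2,3,4}\theta_{1,2,3})^{-1}.\label{four}
\end{align}
\end{lemma}

\proof
If $aba=bab$, then $ab^2a$ commutes with $b$, since $b\cdot ab^2a=ababa=ab^2a\cdot b$. By (\ref{theta}) we have $\s_2^3\theta_{1,2,3}=\s_2(\s_2\s_1^2\s_2)$. This conjugates $\s_1$ to $\s_2\s_1\s_2^{-1}=\s_{1,3}$, which is (\ref{three}).

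Put $c=\s_1\s_3$. As in (\ref{c}), $\theta_{1,2,4}=c\s_2^2c^{-1}$ and $\theta_{1,3,4}=c^{-1}\s_2^2c$. So (\ref{four}) holds because
$$
c\,\theta_{2,3,4}\theta_{1,2,3}\,c
=\s_1\s_3(\s_3^{-1}\s_2^2\s_3)(\s_1\s_2^2\s_1^{-1})\s_1\s_3
=(\s_1\s_2^2\s_1)(\s_3\s_2^2\s_3)
$$
commutes with $\s_2$.
\qed

\end{document}
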